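\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\RV}{RV}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}

\title{Containment of cores of integrally closed ideals}
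\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huneke and Swanson asked whether the core preserves inclusions of integrally closed ideals. For $\m$-primary ideals of a normal Cohen--Macaulay singularity, we prove that the core of an integrally closed ideal $J$ contains the cores of all smaller integrally closed ideals if and only if $J$ has reduction number at most one. (For surfaces in characteristic two we obtain only sufficiency.) The main step is that, in a Gorenstein singularity of dimension $d$, the core of every integrally closed $\m$-primary ideal $I$ agrees with the adjoint of $I^d$ modulo $I^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a local ring of dimension $d$. The \emph{core} of an ideal, introduced by Rees and Sally \cite{RS}, is the intersection of its reductions. If $A$ is regular and $I$ is $\m$-primary, then $\core(I)$ contains the adjoint ideal $\adj(I^d)$ by Lipman's form of the Brian\c con--Skoda theorem \cite{Li}. Huneke and Swanson \cite{HuSw} proved that equality holds if $d=2$ and $I$ is integrally closed. They asked whether
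\begin{equation}\label{eq:Q}
\core(I)\subset\core(J)
\end{equation}
holds in general for integrally closed ideals $I\subset J$; see also \cite[Question 5.5.2]{HySm}.

Hyry and Smith \cite{HySm} proved $\core(I)=\adj(I^d)$ for Gorenstein rings of characteristic zero when the Rees algebra of $I$ has rational singularities, and deduced a partial positive answer. Lee \cite{Lee} found a counterexample in a regular local ring of dimension four. Okuma, Watanabe and Yoshida \cite{OWY} proved that a normal surface singularity satisfies \eqref{eq:Q} for all $\m$-primary pairs exactly when it is rational, and that \eqref{eq:Q} holds whenever both ideals are $p_g$-ideals. These results leave open which ideals satisfy \eqref{eq:Q}, by how much it can fail, and what remains of the formula of Huneke and Swanson in higher dimension when nothing is assumed about the Rees algebra. We treat these questions in the following setting.

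\begin{ass}\label{ass}
The ring $(A,\m)$ is the local ring at a closed point of a normal variety over an algebraically closed field $k$ of any characteristic. It is Cohen--Macaulay of dimension $d\ge 2$. The letters $I$ and $J$ always denote $\m$-primary ideals.
\end{ass}

Our main result is the following (see Theorems \ref{t:main}, \ref{t:larger} and \ref{t:exp}).

\begin{introthm}\label{t:int1}
Let $J$ be integrally closed, with minimal reduction $Q$.

{\rm (1)} If $J^2=QJ$, then \eqref{eq:Q} holds for every integrally closed $I\subset J$. The converse is true if $d\ge3$ or $\chr k\ne2$.

{\rm (2)} If $A$ is Gorenstein, then
\[
\adj(J^d)\subset\core(J)\subset\adj(J^d)+Q^2 .
\]
If moreover $d\ge3$ or $\chr k\ne2$, then the sum of the cores of all integrally closed $I\subset J$ is $\adj(J^d)+J^2$.

{\rm (3)} Assume that $A$ is pseudo-rational, for example regular, and let $c\ge1$ be real. Then \eqref{eq:Q} holds for all pairs of integrally closed ideals with $I\subset\ol{J^c}$ if and only if $c\ge d/2$.
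\end{introthm}

For a two-dimensional regular ring we have $Q^2\subset\adj(J^2)$, and (2) is the formula of Huneke and Swanson. It also follows that \eqref{eq:Q} fails in every ring $A$ of dimension at least three, already for $J=\ol{\m^3}$.

One can instead fix the smaller ideal. For large powers we obtain a criterion which is a converse to the result of Hyry and Smith (see Theorem \ref{t:smaller}).

\begin{introthm}\label{t:int2}
Assume that $A$ is Gorenstein, with canonical singularities outside $\m$, and let $X$ be the normalized blowing-up of $I$. Then $X$ is weakly rational if and only if, for all large $n$, the core of $\ol{I^n}$ is contained in the core of every integrally closed $J\supset I^n$. If $\chr k=0$, the intersection of the cores of these ideals $J$ is $\adj(I^{dn})$ for all large $n$.
\end{introthm}

Section \ref{s:pre} collects facts on differential forms and on the blowing-up of a parameter ideal. Section \ref{s:mod} compares the core with the adjoint. We work with the canonical module there, so that the Gorenstein property is not needed. Theorem \ref{t:int1} is completed in Section \ref{s:larger}, and Theorem \ref{t:int2} is proved in Section \ref{s:smaller}.

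\section{Preliminaries}\label{s:pre}

We refer to \cite{SH} for integral closures and reductions. Every reduction of $I$ contains a minimal one, and the minimal reductions are the reductions generated by $d$ elements.

\subsection{Cores and multiplier modules}

Let $K$ be the fraction field of $A$ and let $\Omega=\Omega^d_{K/k}$. A \emph{divisorial valuation} $v$ is the order along a prime divisor on a normal scheme which is projective and birational over $\Spec A$. Such a scheme is smooth at the generic point of the divisor, so $v(\eta)$ is also defined for $\eta\in\Omega$. The canonical module $\omega\subset\Omega$ of $A$ consists of the forms which are regular at all primes of height one.

The \emph{Rees valuations} of $I$ are the valuations of the components of the closed fibre of the normalized blowing-up of $I$. They form a finite set $\RV(I)$, and $f\in A$ lies in $\ol I$ if and only if $v(f)\ge v(I)$ for all $v\in\RV(I)$.

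\begin{defn}[cf. \cite{Li}, \cite{HySm}]
For a nonzero ideal $\fa$, put
\[
\cJ(\fa)=\{\eta\in\Omega \mid v(\eta)\ge v(\fa)\text{ for every divisorial valuation }v\}\subset\omega .
\]
Put $\core_\omega(I)=\bigcap_Q Q\omega$, where $Q$ runs over the minimal reductions of $I$. If $A$ is Gorenstein and $\omega=A\sigma$, the \emph{adjoint ideal} is defined by $\cJ(\fa)=\adj(\fa)\sigma$.
\end{defn}

The module $\cJ(\fa)$ depends only on $\ol\fa$, increases with $\fa$, and satisfies $\ol\fb\,\cJ(\fa)\subset\cJ(\fa\fb)$. If $Y\to\Spec A$ is a resolution on which $\fa$ is invertible, then $\cJ(\fa)=H^0(Y,\fa\omega_Y)$, because regular forms on $Y$ pull back to regular forms. The ring $A$ is \emph{pseudo-rational} if $\cJ(A)=\omega$ (cf. \cite{LT}).

For a parameter ideal $Q$, the module $\omega/Q\omega$ is the injective hull of $k$ over $A/Q$. In particular its annihilator is $Q$. Hence
\begin{equation}\label{eq:ann}
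\core(I)=\{f\in A\mid f\omega\subset\core_\omega(I)\}.
\end{equation}

The next fact is well known (cf. \cite{Hu}).

\begin{lem}\label{l:stable}
If $I^2=QI$ for one minimal reduction $Q$, then this holds for every minimal reduction, and $I^2\subset\core(I)$.
\end{lem}

\begin{proof}
We have $QI\subset I^2$, and $\ell(A/QI)=e(I)+d\,\ell(A/I)$ does not depend on $Q$.
\end{proof}

\subsection{The blowing-up of a parameter ideal}\label{ss:par}

Let $Q=(x_1,\dots,x_d)$ be a parameter ideal. Put
\[
T=A[x_2/x_1,\dots,x_d/x_1]\cong A[t_2,\dots,t_d]/(x_1t_2-x_2,\dots,x_1t_d-x_d),\qquad O=T_{\m T}.
\]
Then $O$ is the one-dimensional local ring of the blowing-up of $Q$ at the generic point of its closed fibre $\mathbb P^{d-1}_k$. The localizations of the normalization $\ol O$ at its maximal ideals are the rings of the Rees valuations of $Q$. Thus
\begin{equation}\label{eq:closure}
x_1\ol O\cap A=\ol Q .
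\end{equation}
Since $x_1,\dots,x_d$ is a regular sequence on $\omega$, we have
\begin{equation}\label{eq:gr}
\bigoplus_{i\ge0}Q^i\omega/Q^{i+1}\omega\cong(\omega/Q\omega)[X_1,\dots,X_d].
\end{equation}

\begin{lem}\label{l:order}
Let $\eta\in Q^i\omega\setminus Q^{i+1}\omega$.
\begin{enumerate}
\item We have $\eta\notin x_1^{i+1}O\omega$.
\item After a $k$-linear change of $x_1,\dots,x_d$, we have $\eta\notin(x_1^{i+1},x_2,\dots,x_d)\omega$.
\item If $q\ge i+d$, then $Q^{(d-1)q}\eta\not\subset(x_1^q,\dots,x_d^q)\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\eta=\sum_{|\alpha|=i}x^\alpha\eta_\alpha$ with $\eta_\alpha\in\omega$. Some $\eta_\alpha$ is not in $Q\omega$.

(1) By \eqref{eq:gr}, $T\omega/x_1T\omega\cong(\omega/Q\omega)[t_2,\dots,t_d]$. The image of $\eta/x_1^i$ in this module is nonzero. The only associated prime of the module is $\m T$, so the image remains nonzero in $O\omega/x_1O\omega$.

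(2) Since $k$ is infinite, we can arrange that the coefficient of $x_1^i$ is not in $Q\omega$. The claim follows because $x_1$ is a nonzerodivisor on $\omega/(x_2,\dots,x_d)\omega$.

(3) Choose $\alpha$ with $\eta_\alpha\notin Q\omega$ and put $\beta_j=q-1-\alpha_j\ge0$. Then $|\beta|\ge(d-1)q$. Modulo $(x_1^q,\dots,x_d^q)\omega$ we have $x^\beta\eta\equiv(x_1\cdots x_d)^{q-1}\eta_\alpha$. This is nonzero, again because the sequence is regular on $\omega$.
\end{proof}

Put $\omega_{\ol O}=\{\eta\in\Omega\mid v(\eta)\ge0\text{ for all }v\in\RV(Q)\}$. The following consequence of duality underlies the proofs of the Brian\c con--Skoda theorem in \cite{LT} and \cite{Li}.

\begin{lem}\label{l:dual}
Let $\omega_O=x_1^{1-d}O\omega$. Then
\[
\omega_{\ol O}=\{\eta\in\Omega\mid \ol O\eta\subset\omega_O\},\qquad
\ol O=\{z\in K\mid z\,\omega_{\ol O}\subset\omega_O\}.
\]
\end{lem}

\begin{proof}
We realize canonical modules as modules of regular differential forms \cite{LiD}. The ring $T$ is defined in the Cohen--Macaulay ring $A[t_2,\dots,t_d]$ by the regular sequence $g_j=x_1t_j-x_j$. For $\eta\in\omega$ we have
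\[
\eta\wedge dt_2\wedge\dots\wedge dt_d=x_1^{1-d}\eta\wedge dg_2\wedge\dots\wedge dg_d .
\]
By adjunction, the canonical module of $T$ is $x_1^{1-d}T\omega$, and so that of $O$ is $\omega_O$. The first equality is now duality for the finite birational extension $O\subset\ol O$. The second is biduality for the maximal Cohen--Macaulay $O$-module $\ol O$.
\end{proof}

\begin{cor}\label{c:BS}
Let $n\ge1$ and $\eta\in\omega$. If $v(\eta)\ge(n+d-1)v(Q)$ for all $v\in\RV(Q)$, then $\eta\in Q^n\omega$. In particular, $\cJ(I^d)\subset\core_\omega(I)$ for every $I$.
\end{cor}

\begin{proof}
We have $\eta\in x_1^{n+d-1}\omega_{\ol O}\subset x_1^nO\omega$. Apply Lemma \ref{l:order} (1).
\end{proof}

\section{The core modulo the square of the ideal}\label{s:mod}

This section is devoted to the following comparison.

\begin{thm}\label{t:main}
Let $I$ be integrally closed and let $Q$ be a minimal reduction of $I$. Then
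\[
\cJ(I^d)\subset\core_\omega(I)\subset\cJ(I^d)+Q^2\omega .
\]
\end{thm}

We first move $Q$ in a pencil. With $A$ in place of $\omega$, the resulting bound is known from the work of Polini and Ulrich \cite{PU}; see also \cite{HT}.

\begin{lem}\label{l:pencil}
Let $Q$ be a minimal reduction of an $\m$-primary ideal $I$. If $\eta\in\core_\omega(I)$ and $y\in I$, then $y^j\eta\in Q^{j+1}\omega$ for all $j\ge0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:order} (2), it suffices to prove $y^j\eta\in(x_1^{j+1},x_2,\dots,x_d)\omega$ for every system of generators $x_1,\dots,x_d$ of $Q$. Put $B=A/(x_2,\dots,x_d)$ and $M=\omega\otimes_AB$. The element $u=y/x_1\in B[1/x_1]$ is integral over $B$. Hence $B'=B[u]$ is finite over $B$, and $x_1^NB'\subset B$ for some $N\ge1$. Since $\eta\in Q\omega$, the image of $\eta$ in $M$ is $x_1\theta$ for some $\theta\in M$.

For all but finitely many $\lambda\in k$, the ideal $(x_1-\lambda y,x_2,\dots,x_d)$ is a reduction of $I$ and $1-\lambda u$ is a unit of $B'$. For these $\lambda$ we have $x_1\theta\in(x_1-\lambda y)M$. In $M[1/x_1]$ this reads
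\[
(1-\lambda u)^{-1}\theta\in M .
\]

Let $\varphi$ be a linear functional on the finite-dimensional $k$-algebra $B'/x_1^NB'$ which kills all these elements $(1-\lambda u)^{-1}$. The rational function $\lambda\mapsto\varphi((1-\lambda u)^{-1})$ is then zero, and so are its Taylor coefficients $\varphi(u^j)$. Therefore, modulo $x_1^NB'\subset B$, each $u^j$ is a $k$-linear combination of the elements $(1-\lambda u)^{-1}$. It follows that $u^j\theta\in M$, that is, $y^jx_1\theta\in x_1^{j+1}M$.
\end{proof}

Formulas of the next type for regular rings go back to Lipman \cite{Li}. In characteristic zero we use the Koszul complex proof of Skoda's theorem (\cite{Li}, \cite[\S9.6]{Laz}). In positive characteristic we use a Frobenius computation in the manner of Hara and Yoshida \cite{HY}.

\begin{prop}\label{p:colon}
Let $Q$ be a parameter ideal. Then
\begin{gather}
\{z\in A\mid z\cJ(Q^{d-1})\subset Q\omega\}=\ol Q, \label{eq:c1}\\
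\{\eta\in\omega\mid \ol Q\eta\subset Q\omega\}=Q\omega+\cJ(Q^{d-1}). \label{eq:c2}
\end{gather}
\end{prop}

\begin{proof}
By Matlis duality over $A/Q$, each submodule of $\omega/Q\omega$ is the annihilator of its annihilator. So \eqref{eq:c2} follows from \eqref{eq:c1}. By Corollary \ref{c:BS}, $\ol Q\cJ(Q^{d-1})\subset\cJ(Q^d)\subset Q\omega$. It remains to take $z\in A$ with $z\cJ(Q^{d-1})\subset Q\omega$ and to prove $z\in\ol Q$. We use the notation of \S\ref{ss:par}.

Suppose that $\chr k=0$. Let $Z$ be the blowing-up of $Q$, let $\phi\colon Y\to Z$ be a projective resolution, and put $\cL=Q\cO_Y$. The relative Kawamata--Viehweg theorem gives $H^i(Y,\omega_Y\otimes\cL^n)=0$ for $i>0$ and $n\ge0$. The sections $x_1,\dots,x_d$ generate $\cL$, so we have an exact Koszul complex
\[
0\to\omega_Y\otimes\cL^{n-d}\to\cdots\to(\omega_Y\otimes\cL^{n-1})^{\oplus d}\to\omega_Y\otimes\cL^n\to0 .
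\]
For $n\ge d$ all its terms are acyclic, and thus $\cJ(Q^n)=Q\cJ(Q^{n-1})$.

For large $n$, the sheaf $\phi_*\omega_Y\otimes\cO_Z(n)$ is generated by its module of global sections $\cJ(Q^n)$. Since $Y\times_Z\Spec O=\Spec\ol O$, this gives $O\cJ(Q^n)=x_1^n\omega_{\ol O}$. Together with $\cJ(Q^n)=Q^{n-d+1}\cJ(Q^{d-1})$, we obtain
\[
O\cJ(Q^{d-1})=x_1^{d-1}\omega_{\ol O}.
\]
Hence $zx_1^{d-1}\omega_{\ol O}\subset x_1O\omega=x_1^d\omega_O$. By Lemma \ref{l:dual}, $z/x_1\in\ol O$, and so $z\in\ol Q$ by \eqref{eq:closure}.

Suppose that $\chr k=p>0$, and let $q=p^e\ge d$. The iterated Cartier operator $\cC^e\colon\Omega\to\Omega$ is additive, satisfies $\cC^e(g^q\eta)=g\,\cC^e(\eta)$, and preserves regularity at each divisorial valuation. It induces the duality isomorphism
\[
F^e_*\omega\longrightarrow\Hom_A(F^e_*A,\omega),\qquad\eta\longmapsto\bigl(g\mapsto\cC^e(g\eta)\bigr).
\]
See \cite[\S1.3]{BK} for the smooth locus; the isomorphism extends because both sides are reflexive. As $F^e_*A$ is a maximal Cohen--Macaulay module, we have
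\[
\Hom_A(F^e_*A,\omega)\otimes_AA/Q\cong\Hom_A(F^e_*A,\omega/Q\omega)
\]
by \cite[3.3.3]{BH}. Therefore, for $\eta\in\omega$,
\begin{equation}\label{eq:cartier}
\cC^e(A\eta)\subset Q\omega\quad\Longrightarrow\quad\eta\in(x_1^q,\dots,x_d^q)\omega .
\end{equation}

Choose $y_1,\dots,y_d\in A$ with $\eta_0=dy_1\wedge\dots\wedge dy_d\ne0$. This form is regular at every divisorial valuation $v$. Let $g\in Q^{(d-1)q}$. If $x\in Q$ satisfies $v(x)=v(Q)$, then
\[
\cC^e(g\eta_0)=x^{d-1}\,\cC^e(gx^{-(d-1)q}\eta_0)
\]
has order at least $(d-1)v(Q)$. Thus $\cC^e(g\eta_0)\in\cJ(Q^{d-1})$, and so $\cC^e(z^qg\eta_0)\in Q\omega$. By \eqref{eq:cartier}, $Q^{(d-1)q}z^q\eta_0\subset(x_1^q,\dots,x_d^q)\omega$. Lemma \ref{l:order} (3) now gives $z^q\eta_0\in Q^{q-d+1}\omega$. Since $\omega$ is finitely generated, each $v$ is bounded below on $\omega$. Letting $q\to\infty$, we obtain $v(z)\ge v(Q)$ for all $v$. Hence $z\in\ol Q$.
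\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first inclusion is in Corollary \ref{c:BS}. Let $\eta\in\core_\omega(I)$ and write $\eta=\sum x_i\eta_i$ with $\eta_i\in\omega$. By Lemma \ref{l:pencil}, $I\eta\subset Q^2\omega$. By \eqref{eq:gr}, this means that $I\eta_i\subset Q\omega$ for each $i$. Since $I=\ol Q$, we get $\eta_i\in Q\omega+\cJ(Q^{d-1})$ from \eqref{eq:c2}. Hence $\eta\in Q^2\omega+\cJ(Q^d)=Q^2\omega+\cJ(I^d)$.
\end{proof}

\begin{cor}\label{c:contain}
Let $I\subset J$, with $I$ integrally closed. Then
\[
\core_\omega(I)\subset\core_\omega(J)+I^2\omega .
\]
In particular, if $I^2\subset\core(J)$, then $\core(I)\subset\core(J)$.
\end{cor}

\begin{proof}
We have $\cJ(I^d)\subset\cJ(J^d)\subset\core_\omega(J)$ by Corollary \ref{c:BS}. Apply Theorem \ref{t:main} and then \eqref{eq:ann}.
\end{proof}

\section{When does a core contain all smaller cores?}\label{s:larger}

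We now show that the error term $I^2$ really occurs. The ideals we use contain the equations of a reduced curve and are very deep along that curve. In dimension two, $p_g$-ideals are produced in a similar way in \cite{OWY}. Lee's example \cite{Lee} also consists of the equations of a curve and a power of $\m$.

\begin{lem}\label{l:curve}
Let $\fa=(x_1,\dots,x_{d-1})\subset J$, and assume that $B=A/\fa$ is reduced of dimension one. Then there is an integrally closed $\m$-primary ideal $I$ such that $\fa\subset I\subset J$ and $I^2\subset\core(I)$.
\end{lem}

\begin{proof}
Let $\ol B$ be the normalization of $B$. Choose $y\in\m$ which is a nonzerodivisor on $B$ and satisfies $y\ol B\subset B$. For $N\ge1$, let $I_N\subset A$ be the inverse image of $y^N\ol B$. It is $\m$-primary. It is also integrally closed, being the contraction of an integrally closed ideal of $\ol B$. We have
\[
I_N=\fa+y^{N-1}I_1,\qquad I_1^2\subset I_2=\fa+yI_1 .
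\]
Put $Q=\fa+(y^N)\subset I_N$. For $N\ge2$,
\[
I_N^2\subset\fa I_N+y^{2N-2}I_1^2\subset\fa I_N+y^{2N-2}\fa+y^{2N-1}I_1\subset QI_N .
\]
So $Q$ is a minimal reduction of $I_N$, and $I_N^2\subset\core(I_N)$ by Lemma \ref{l:stable}. For large $N$ we have $y^{N-1}\in J$, and then $I=I_N$ is as required.
\end{proof}

\begin{prop}\label{p:square}
Assume that $d\ge3$ or $\chr k\ne2$. For every $\m$-primary ideal $J$, the sum of the cores of all integrally closed $I\subset J$ contains $J^2$.
\end{prop}

\begin{proof}
Write $A=\cO_{U,o}$ with $U$ a normal affine variety, chosen so small that $J$ has generators $g_i\in k[U]$ whose only common zero is $o$. Let $y_j$ be finitely many generators of the algebra $k[U]$, and let $V\subset J$ be the $k$-span of all $g_i$ and $y_jg_i$. The morphism from $U\setminus\{o\}$ to projective space given by $V$ is unramified, since $y_j=y_jg_i/g_i$.

Let $(x_1,\dots,x_{d-1})\in V^{d-1}$ be general. By Bertini's theorem for unramified morphisms \cite[\S6]{Jo}, its zero scheme in $U\setminus\{o\}$ is a smooth curve; it misses the singular locus of $U$, which has dimension at most $d-2$. Thus $A/(x_1,\dots,x_{d-1})$ is one-dimensional, Cohen--Macaulay and generically reduced, hence reduced. By Lemma \ref{l:curve}, the sum of the cores contains all products $x_ix_j$.

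If $d\ge3$, the general products $x_1x_2$ span $V\cdot V$ over $k$. If $\chr k\ne2$, so do the general squares $x_1^2$. Finally, $V\cdot V$ generates $J^2$.
\end{proof}

\begin{thm}\label{t:larger}
Let $J$ be integrally closed, with minimal reduction $Q$. Consider the conditions:
\begin{enumerate}
\item $J^2=QJ$;
\item $J^2\subset\core(J)$;
\item $\core(I)\subset\core(J)$ for every integrally closed $I\subset J$.
\end{enumerate}
Then {\rm (1)} and {\rm (2)} are equivalent and imply {\rm (3)}.

Assume that $d\ge3$ or $\chr k\ne2$. Then all three conditions are equivalent. If in addition $A$ is Gorenstein, then
\[
\sum_{I=\ol I\subset J}\core(I)=\adj(J^d)+J^2 .
\]
\end{thm}

\begin{proof}
Lemma \ref{l:stable} gives (1) $\Rightarrow$ (2), and Corollary \ref{c:contain} gives (2) $\Rightarrow$ (3).

The implication (2) $\Rightarrow$ (1) is a case of the theorem of Huneke \cite{Hu} and Itoh \cite{It}. It can be seen as follows. Let $f\in J^2$. By (2) we can write $f=\sum g_ix_i$, where $Q=(x_1,\dots,x_d)$. For $\eta\in\cJ(Q^{d-1})$, Corollary \ref{c:BS} gives $f\eta\in\cJ(Q^{d+1})\subset Q^2\omega$. So $g_i\eta\in Q\omega$ by \eqref{eq:gr}. By \eqref{eq:c1}, $g_i\in\ol Q=J$.

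Under the further assumption, (3) $\Rightarrow$ (2) follows from Proposition \ref{p:square}. Let $A$ be Gorenstein. The sum contains $J^2$ by the same proposition, and it contains $\core(J)\supset\adj(J^d)$. By Theorem \ref{t:main}, each summand lies in $\adj(I^d)+I^2\subset\adj(J^d)+J^2$.
\end{proof}

\begin{rem}
A $p_g$-ideal of a surface singularity satisfies (1). Thus, under Assumption \ref{ass}, the containment theorem for $p_g$-ideals in \cite{OWY} remains true when the smaller ideal is merely integrally closed.
\end{rem}

For a real number $c\ge1$, the notation $I\subset\ol{J^c}$ means that $v(I)\ge c\,v(J)$ for every divisorial valuation $v$.

\begin{thm}\label{t:exp}
Let $c\ge1$.
\begin{enumerate}
\item If $c\ge d/2$ and $A$ is pseudo-rational, then $\core(I)\subset\core(J)$ for all integrally closed $I$ and $J$ with $I\subset\ol{J^c}$.
\item If $c<d/2$, there are integrally closed $I$ and $J$ with $I\subset\ol{J^c}$ and $\core(I)\not\subset\core(J)$. For $c=1$ one can take $J=\ol{\m^3}$.
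\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $I\subset J$ and $I^2\omega=I^2\cJ(A)\subset\cJ(J^d)\subset\core_\omega(J)$. So $I^2\subset\core(J)$ by \eqref{eq:ann}, and Corollary \ref{c:contain} applies.

(2) Here $d\ge3$. Choose $n$ such that $m=\lceil cn\rceil$ satisfies $2m\le d(n-1)$; if $c=1$, then $n=3$ will do. Put $J=\ol{\m^n}$, and let $(y_1,\dots,y_d)$ be a reduction of $\m$. Then $(y_1^n,\dots,y_d^n)$ is a reduction of $J$ which does not contain $(y_1\cdots y_d)^{n-1}\in\m^{2m}$. Thus $\m^{2m}\not\subset\core(J)$. Applying Proposition \ref{p:square} to $\m^m$, we find an integrally closed $I\subset\m^m$ with $\core(I)\not\subset\core(J)$. Finally, $v(I)\ge m\,v(\m)\ge c\,v(J)$ for all $v$.
\end{proof}

\section{When is a core contained in all larger cores?}\label{s:smaller}

We need the core of an ideal whose blowing-up is normal. For Gorenstein rings the following is essentially contained in \cite{HySm}, \cite{PUV} and \cite{FPU}. The argument with a primitive element is that of \cite{FPU}.

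\begin{prop}\label{p:normal}
If the blowing-up $X$ of $J$ is normal, then
\[
\core_\omega(J)=\{\eta\in\omega\mid v(\eta)\ge d\,v(J)\text{ for all }v\in\RV(J)\}=H^0(X,J^d\omega_X).
\]
\end{prop}

\begin{proof}
The prime divisors on $X$ correspond to the height one primes of $A$ and to $\RV(J)$. This gives the second equality. The middle term lies in $\core_\omega(J)$ by Corollary \ref{c:BS}.

For the reverse inclusion, let $x_1,\dots,x_d$ be general $k$-linear combinations of generators of $J$. They generate a reduction $Q$, and the linear projection which they define is generically \'etale on each reduced component of the closed fibre of $X$. Let $O$ be as in \S\ref{ss:par}, with residue field $\kappa$. Then $\ol O=O[J/x_1]$ because $X$ is normal, and the residue fields of $\ol O$ are separable over $\kappa$. Hence $\Lambda=\ol O\otimes_O\ol\kappa$ is a finite product of algebras of the form $\ol\kappa[\epsilon]/(\epsilon^s)$.

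An element generates $\Lambda$ if it takes distinct values at the points of $\Spec\Lambda$ and has nonzero derivative at each nonreduced point. So it only has to avoid finitely many proper subalgebras. Since $J/x_1$ generates $\Lambda$ and $k$ is infinite, there is $y\in J$ such that $u=y/x_1$ generates $\Lambda$. By Nakayama's lemma, $\ol O=O[u]$.

Let $\eta\in\core_\omega(J)$. By Lemma \ref{l:pencil}, $u^j\eta\in x_1O\omega=x_1^d\omega_O$ for all $j$. Lemma \ref{l:dual} gives $\eta/x_1^d\in\omega_{\ol O}$, as required.
\end{proof}

\begin{lem}\label{l:enlarge}
Let $v$ be a divisorial valuation centered at $\m$. For all large $n$, the blowing-up of $\ol{I^n}$ is normal, and there is an integrally closed $J\supset I^n$ with normal blowing-up such that $v\in\RV(J)$ and $v(J)=n\,v(I)$.
\end{lem}

\begin{proof}
Let $\fb$ be an $\m$-primary ideal such that $I$ is invertible on its normalized blowing-up $X'$. Choose $b$ such that $X'$ is the blowing-up of $\ol{\fb^b}$. For every $j\ge0$, it is also the blowing-up of $\ol{\fb^b}I^j$. The blowing-up of $\ol{\fb^bI^j}$ is finite and birational over $X'$, hence equal to $X'$. Taking $\fb=I$ proves the first assertion.

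The residue field of $v$ has transcendence degree $d-1$ over $k$. So there are $y_1,\dots,y_d\in\m$ of the same value such that the residues of $y_2/y_1,\dots,y_d/y_1$ are algebraically independent. Replacing the $y_i$ by powers, we may assume that $v(y_i)=a\,v(I)$ for an integer $a$. Put
\[
\fb=\bigl(I^a+(y_1,\dots,y_d)\bigr)I .
\]
Then $\fb\supset I^{a+1}$ and $v(\fb)=(a+1)v(I)$. Both factors of $\fb$ are invertible on $X'$, and $y_1$ generates the first at the center of $v$. Hence the functions $y_i/y_1$ are regular there, so the center has dimension $d-1$. Thus $v\in\RV(\fb)$. For $n\ge b(a+1)$, take $J=\ol{\fb^bI^{n-b(a+1)}}$.
\end{proof}

\begin{defn}
A normal scheme $X$, projective and birational over $\Spec A$, is \emph{weakly rational} if $\mu_*\omega_Y=\omega_X$ for every projective birational morphism $\mu\colon Y\to X$ with $Y$ normal.
\end{defn}

If $\chr k=0$ and $X$ is Cohen--Macaulay, this means that $X$ has rational singularities.

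\begin{thm}\label{t:smaller}
Assume that $\omega=A\sigma$ and that $v(\sigma)\ge0$ for every divisorial valuation $v$ not centered at $\m$. Let $X$ be the normalized blowing-up of $I$, and let $C_n$ be the intersection of the cores of all integrally closed $J\supset I^n$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ is weakly rational.
\item $\core(\ol{I^n})=C_n$ for all large $n$.
\item $\core(\ol{I^n})=C_n$ for infinitely many $n$.
\end{enumerate}
Whether or not they hold, we have $C_n=\adj(I^{dn})$ for all large $n$ if $X$ has a projective resolution, for example if $\chr k=0$.
\end{thm}

\begin{proof}
By Corollary \ref{c:BS}, $\adj(I^{dn})\subset C_n\subset\core(\ol{I^n})$ for all $n$. Proposition \ref{p:normal} and Lemma \ref{l:enlarge} give two further facts. First,
\begin{equation}\label{eq:large}
\core(\ol{I^n})\,\sigma=H^0(X,I^{dn}\omega_X)\quad\text{for all large }n.
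\end{equation}
Second, for each divisorial valuation $v$ centered at $\m$,
\begin{equation}\label{eq:val}
v(C_n)+v(\sigma)\ge dn\,v(I)\quad\text{for all large }n.
\end{equation}

If $X$ is weakly rational, the right side of \eqref{eq:large} is $\cJ(I^{dn})$. Hence (1) implies (2), which implies (3).

Suppose that $X$ is not weakly rational. Then there is a divisorial valuation $v$ and a section of $\omega_X$, defined near the center of $v$, which has a pole at $v$. By the hypothesis on $\sigma$, the valuation $v$ is centered at $\m$. For large $n$ the sheaf $I^{dn}\omega_X$ is generated by global sections. By \eqref{eq:large}, some $f\in\core(\ol{I^n})$ then satisfies $v(f)+v(\sigma)<dn\,v(I)$. By \eqref{eq:val}, $\core(\ol{I^n})\ne C_n$ for all large $n$, so (3) fails.

Finally, let $Y\to X$ be a projective resolution. Then $\cJ(I^{dn})=H^0(Y,I^{dn}\omega_Y)$. The prime divisors on $Y$ which do not lie over $\m$ impose no condition on elements of $A\sigma$. Applying \eqref{eq:val} to the finitely many others, we obtain $C_n\subset\adj(I^{dn})$ for large $n$.
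\end{proof}

\begin{ex}
Let $A$ be regular and $J=\m^n$. By Proposition \ref{p:normal}, $\core(J)=\m^{dn-d+1}$. By Theorem \ref{t:larger}, the containment \eqref{eq:Q} holds for all integrally closed $I\subset\m^n$ if and only if $(d-2)(n-1)\le1$. The minimal cases of failure are $(d,n)=(4,2)$, which is the case found by Lee, and $(d,n)=(3,3)$.

For the latter, let $A=k[x,y,z]_{(x,y,z)}$. Take cubic forms $f,g$ which meet in nine distinct points of $\mathbb P^2$, and a linear form $l$ which vanishes at none of them. The reduced ring $B=k[x,y,z]/(f,g)$ has Hilbert function $1,3,6,8,9,9,\dots$, so $B_{\ge4}=l^4\ol B$. Hence $I=(f,g)+\m^4$ is integrally closed. Since $B_8=l^4B_4$, we have $I^2=(f,g,l^4)I$. By Lemma \ref{l:stable}, $f^2\in\core(I)$, whereas $f^2\notin\m^7=\core(\m^3)$.
\end{ex}

\begin{prob}
Does condition (3) of Theorem \ref{t:larger} imply condition (1) when $d=2$ and $\chr k=2$? Does Theorem \ref{t:main} extend to mixed characteristic?
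\end{prob}

\end{document}
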